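# Sharp resolution limits for vortex detection in atomic Bose–Einstein condensates from a single time-of-flight image

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum vortices in atomic Bose–Einstein condensates (BECs) are usually recognized by the holes they leave in a time-of-flight image. Closely spaced vortices defeat this approach, because their holes merge or disappear during the flight. In this work, we detect vortices through the halo of fast atoms that they emit. For point vortices in a ballistically expanding, flat-topped condensate, imaged with fixed blur and pixel size at noise level $\sigma$, we determine the exact order of the resolution limit. With a suitable flight time, one linear filter returns the in-trap vortex number down to separations of order $\sigma^{1/2}$. Comparison with synthetic images recovers the relative positions and absolute circulation signs of any cluster with an even number of vortices, down to separations of order $\sigma^{1/3}$. Neither exponent depends on the vortex number, and no detector or flight time improves them. In contrast, a cropped image at a fixed flight time admits no such exponent. All results are analytical.

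## 1. Introduction

A quantum vortex is a point of a planar superfluid around which the phase winds by a multiple of $2\pi$. The number, arrangement and signs of vortices are basic observables in studies of superfluid turbulence and defect formation. In atomic Bose–Einstein condensates (BECs), the cores are usually too small to image in the trap, so they are enlarged by a time-of-flight (ToF) expansion [1].

Well-separated cores can be located by image filters [2]. For irregular configurations, Metz *et al.* [3] introduced a convolutional neural network (CNN). Kim *et al.* [4] trained it only on synthetic images and applied it to cropped experimental images, obtaining a root mean squared difference of 2.49 from human counts. A more recent detector reaches an $F_1$ score of 99.1% on synthetic ring condensates [5]. These accuracies are empirical, and they concern cores present in the image. Vortices that annihilate during the flight are absent even from the training labels of [4].

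Circulation signs are harder to obtain. Existing schemes tilt the condensate [6], measure its velocity [7,8], or combine a staged release with an in-situ image [9]. Lee and Millis [10] inferred signs from simulated in-situ densities, up to a reversal of all of them. To our knowledge, none of these approaches has a proven resolution limit for clusters. Super-resolution theory suggests that clusters should be very costly. For $n$ point sources of unknown strength under bounded noise $\sigma$, counting needs separations of order $\sigma^{1/(2n-2)}$, and localization needs $\sigma^{1/(2n-1)}$ [11].

In this paper, we show that vortices do not suffer this loss of exponent. Within the model of Section 2, the smallest workable vortex separation scales as follows when $\sigma\to0$. Each entry has matching upper and lower bounds.

| In-trap quantity | Fixed flight time | Best flight time |
|---|---|---|
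| Vortex number, for any arrangement | $\sigma^{1/3}$ | $\sigma^{1/2}$ |
| Even cluster, up to inversion with sign reversal | $\sigma^{1/3}$ | $\sigma^{1/2}$ |
| Even cluster, with absolute signs | $\sigma^{1/5}$ | $\sigma^{1/3}$ |

We also prove that, with a fixed flight time and a fixed crop as in [4], the best possible exponent tends to zero as the vortex number grows. This applies to every network architecture and training set.

We build on three known ideas. The $k^{-4}$ momentum tail of vortices, with weight proportional to their number, is the generalized Porod law [12–14]. Factorization is the classical route to uniqueness in Fourier phase retrieval, where it applies to generic objects [15,16]. Wavefront curvature is known to remove phase-retrieval ambiguities [17]. Our contributions are the sharp limits, a counting guarantee for every individual configuration, and a uniqueness theorem for vortex clusters with no genericity assumption.

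Section 2 defines the model and the detectors. Section 3 proves their guarantees and the converse bounds, and discusses the assumptions. Section 4 gives a summary and open questions.

## 2. Methods

### 2.1. Image model

We set $\hbar$ and the atomic mass to one, choose the length unit so that the cloud lies in the unit disc, and identify points of the plane with complex numbers. We write

$$\hat g(k)=\int g(y)e^{-ik\cdot y}dy,\qquad \theta=\arg k,\qquad \langle y\rangle=(1+|y|^2)^{1/2}.$$

The trapped wave function is

$$\psi_0=f\Phi,\qquad \Phi(y)=\prod_{j=1}^{N_v}\left(\frac{y-z_j}{|y-z_j|}\right)^{s_j},\qquad s_j=\pm1. \tag{1}$$

There are $N_v\le N$ vortices, with mutual distances at least $d$. They lie in a closed disc $\Omega$ centered at the origin. The envelope $f$ is smooth, is supported in the unit disc, and has $|f|=1$ on a neighborhood of $\Omega$. For counting, $f$ is otherwise unknown, apart from bounds on its derivatives, so it may contain a background flow. We call the envelope *quiescent* if it is known and equals one on that neighborhood.

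The expansion is ballistic, as when interactions are switched off at release. Free expansion also describes measured core profiles in highly oblate condensates [18]. After a time $0<t\le1$, the density is

$$I(x)=|U_t\psi_0(x)|^2=\frac{|\hat g(x/t)|^2}{(2\pi t)^2},\qquad U_t=e^{it\Delta/2},\quad g=e^{i|y|^2/2t}\psi_0. \tag{2}$$

A camera of pixel size $h$ records

$$Y_x=(P*I)(x)+e_x,\qquad x\in h\mathbb Z^2. \tag{3}$$

The response $P\ge0$ is smooth, vanishes for $|x|>b$, and satisfies $h^2\sum_xP(x-y)=1$ for all $y$. Any smooth blur of finite range followed by pixel averaging has these properties. Both $h$ and $b$ are fixed and may be much larger than $d$.

The noises are independent and satisfy $\mathbb E\,e^{ue_x}\le e^{u^2\sigma^2/2}$ for real $u$. Their strengths may vary across the image in an unknown way. Such variation was measured in [4].

Constants $c,C>0$ may depend on the camera, the envelope bounds, and the quantities fixed in each statement. They never depend on $d$ or $\sigma$, and depend on $t$ only when $t$ is declared fixed. We fix a smooth cutoff $\chi$ that equals one for $|y|\le1/2$ and vanishes for $|y|\ge1$.

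### 2.2. Momentum tail of a vortex

We call a smooth function $B$ a *symbol* if $|\nabla^mB|\le C_m\langle y\rangle^{m_0-m}$ for some $m_0$ and all $m$. Integration by parts shows that $\hat B$ is smooth away from zero and decreases faster than any power.

**Lemma 1.** For a symbol $B$, $s=\pm1$, an integer $M\ge1$ and $|k|\ge1$, the transform of $B(y)(y/|y|)^s$ is

$$-\frac{2\pi iB(0)e^{is\theta}}{|k|^2}+\sum_{m=1}^{M-1}\frac{a_m(\theta)}{|k|^{2+m}}+O(|k|^{-2-M}). \tag{4}$$

The coefficients and remainder are bounded in terms of finitely many $C_m$.

*Proof.* Away from zero, the transform of $|y|$ is $-2\pi|k|^{-3}$. Differentiating $|y|$ gives the transform $-2\pi ie^{is\theta}|k|^{-2}$ for $(y/|y|)^s$. Multiplication by a monomial of degree $m$ differentiates this transform $m$ times.

Subtract from $B$ its Taylor polynomial of degree $M$. The rest, multiplied by $(y/|y|)^s$, is a symbol plus a compactly supported function with $M+2$ integrable derivatives. Its transform is therefore $O(|k|^{-2-M})$. ∎

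### 2.3. Detectors and evaluation

**Counting filter.** Fix $M\ge1$ and a real, smooth, radial function $w$ supported in $1<|k|<2$, with

$$\int w|k|^{-4}dk=1,\qquad \int w|k|^{-4-m}dk=0\quad(1\le m<M). \tag{5}$$

Such a function exists because these powers are linearly independent. For a large constant $K$, set

$$\hat N=\rho^2h^2\sum_xw\!\left(\frac{x}{t\rho}\right)Y_x,\qquad \rho=\frac{KN^{1/2+3/M}}{d}. \tag{6}$$

The reported count is the integer nearest to $\hat N$. The filter reads an annulus outside the cloud and needs no training.

**Synthetic library.** A *shape* $\zeta$ is a set of $n$ signed points $(\zeta_j,s_j)$ with

$$n\text{ even},\quad 2\le n\le N,\quad \sum_j\zeta_j=0,\quad |\zeta_j|\le\Lambda,\quad |\zeta_i-\zeta_j|\ge1\ \ (i\ne j).$$

The distance between two shapes is the largest displacement in the best sign-preserving matching. It is infinite if there is no such matching. The *twin* $\zeta^*$ consists of the points $(-\zeta_j,-s_j)$.

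A *cluster* is a state (1) whose vortices are $z_j=z_*+d\zeta_j$, with unknown center $z_*$. For smooth real functions $\varphi_1,\dots,\varphi_J$ supported in $1<|k|<2$, we compute the features

$$T_l=\left(\frac{2\pi h}{d}\right)^2\sum_x\varphi_l(dx/t)\,Y_x. \tag{7}$$

The estimate $\hat\zeta$ is the shape of a cluster whose noiseless synthetic features are nearest to $T$.

The *resolution limit* of a task is the smallest $d$ at which some detector performs it with error probability at most $1/10$ for every admissible configuration.

## 3. Results and Discussion

### 3.1. Exact vortex counting

**Theorem 1.** Fix $M$. There are constants $K$ and $c$, independent of $N$, such that for $\sqrt N\,d\le t\le1$ every state (1) satisfies

$$\Pr\left(|\hat N-N_v|\ge\tfrac12\right)\le2\exp\left(-\frac{c\,d^6}{N^{3+18/M}\sigma^2t^2}\right). \tag{8}$$

The bound persists if the expanded wave function is changed by any function of $L^2$ norm at most $c/(\rho\sqrt N)$.

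*Proof.* Put $a=d/(4\sqrt N)$, $r=t\rho$ and $\mathcal A=\{r/2\le|x|\le3r\}$. For $K\ge4$,

$$r\ge KN,\qquad N^3(\rho a)^{-M}\le4/K.$$

Split $\psi_0$ into the core pieces $\psi_j=\chi((y-z_j)/a)\psi_0$ and a smooth remainder $\psi_{\rm reg}$.

Let $V(y)=\sum_j|y-z_j|^{-1}$. By disc packing, the $j$th nearest vortex to any point is at distance at least $cd\sqrt j$ for $j\ge2$. All terms of $V$ except the largest therefore sum to at most $C/a$.

*Core pieces.* Write $g_j=e^{i|y|^2/2t}\psi_j$. The packing bound and $a\le t$ give

$$g_j(z_j+ay)=B_j(y)(y/|y|)^{s_j},$$

where $|B_j(0)|=1$, the support of $B_j$ lies in the unit disc, and its derivatives are uniformly bounded. For $|k|$ comparable to $\rho$, Lemma 1 yields

$$\frac{|\hat g_j(k)|^2}{4\pi^2}=|k|^{-4}+\sum_{m=1}^{M-1}a_{jm}(\theta)|k|^{-4-m}+O\left(\rho^{-4}(\rho a)^{-M}\right).$$

The density $I_c=|U_t\sum_j\psi_j|^2$ satisfies

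$$\rho^2\int w(x/r)I_c\,dx=\frac{\rho^2}{4\pi^2}\sum_{i,j}\int w(k/\rho)\,\hat g_i\overline{\hat g_j}\,dk. \tag{9}$$

By (5), each diagonal term is $1+O((\rho a)^{-M})$. Distinct patches are at least $2a$ apart, so each off-diagonal term is bounded by

$$C\rho^4\iint|g_i(y)g_j(y')|\,|\hat w(\rho(y-y'))|\,dy\,dy'\le C(\rho a)^{-M}.$$

Hence (9) equals $N_v+O(1/K)$. Repeating the estimates with a nonnegative annular weight equal to one for $1/2\le|k|\le3$ gives

$$\rho^2\int_{\mathcal A}I_c\le CN. \tag{10}$$

*Smooth remainder.* On its support, $|\nabla^m\psi_{\rm reg}|\le C_m(1+V)^m$ and $V\le C/a$. Minkowski's inequality bounds the integral of $V^3$ over this support by $CN^3/a$. It follows that

$$\|\nabla^{M+1}\psi_{\rm reg}\|_2\le CN^{3/2}a^{-M}.$$

Split $\psi_{\rm reg}$ in frequency using $\chi(8k/\rho)$. The high-frequency part has norm at most $C\rho^{-1}N^{3/2}(\rho a)^{-M}$, which $U_t$ preserves.

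The evolved low-frequency part is the convolution of $\psi_{\rm reg}$ with

$$(2\pi)^{-2}\int\chi(8k/\rho)e^{ik\cdot x-it|k|^2/2}dk.$$

For $|x|\ge r/4$, the phase gradient has modulus at least $|x|/2$. Three integrations by parts bound this kernel by $C\rho^2(\rho|x|)^{-3}$, so its $L^1$ norm on that region is at most $C/(\rho r)$. The cloud is at least $r/4$ from $\mathcal A$. Young's inequality now gives

$$\rho\|U_t\psi_{\rm reg}\|_{L^2(\mathcal A)}\le C/(KN).$$

By (10) and the Cauchy–Schwarz inequality, adding a wave of norm $\delta/\rho$ on $\mathcal A$ changes the left sides of (9) and (10) by at most $C(\sqrt N\delta+\delta^2)$. This controls both the remainder and the perturbation allowed in the theorem.

*Camera and noise.* In $\mathbb E\hat N$, the weight $w(y/r)$ is replaced by $h^2\sum_xP(x-y)w(x/r)$. For large $K$, the difference is supported in $\mathcal A$ and is at most $Cb/r$. Its contribution is at most $CNb/r\le C/K$.

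Taking $K$ large and $c$ small therefore gives $|\mathbb E\hat N-N_v|\le1/4$. The squared coefficients in (6) sum to at most $C\rho^4r^2=C\rho^6t^2$. The sub-Gaussian tail bound for a deviation of $1/4$ proves (8). ∎

With $t=\sqrt N d$, counting succeeds for $d\ge CN^{1+9/(2M)}\sigma^{1/2}$. The annulus radius is then independent of $d$, so a finite sensor suffices. The expanded core size, of order $\sqrt t$, eventually falls below one pixel. Thus the cores never need to be resolved.

### 3.2. Uniqueness of the halo

For a shape $\zeta$, put

$$Q(y)=\prod_j(y-\zeta_j)^{s_j},\qquad \Phi_\zeta=Q/|Q|,\qquad H_\zeta=\hat\Phi_\zeta,\qquad S=\sum_js_j.$$

Splitting $\Phi_\zeta$ into patches that move with the vortices shows that $H_\zeta(k)$ is smooth in $(\zeta,k)$ for $k\ne0$. Also $H_{\zeta^*}=\overline{H_\zeta}$.

We will see that the halo is described by

$$F(\zeta,\eta,\lambda)(k)=\left|\left(1-\tfrac{i\lambda}{2}\Delta\right)H_\zeta(k-\eta)\right|^2, \tag{11}$$

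where $\eta$ is a small shift and $\lambda$ is a small real curvature. It satisfies

$$F(\zeta^*,\eta,\lambda)=F(\zeta,\eta,-\lambda). \tag{12}$$

**Theorem 2.** Regard $F$ as a function of $k$ on $1<|k|<2$.

(a) If $F(\zeta,0,0)=F(\tilde\zeta,0,0)$, then $\tilde\zeta=\zeta$ or $\tilde\zeta=\zeta^*$.

(b) If $\zeta\ne\zeta^*$, the differential of $F$ in $(\zeta,\eta,\lambda)$ at $(\zeta,0,0)$ is injective on variations with $\sum_j\dot\zeta_j=0$.

The proof combines the behavior of $H=H_\zeta$ at large and small $k$. For any symbol $B$, Lemma 1 and a partition of unity give

$$\widehat{B\Phi_\zeta}(k)=-\frac{2\pi i}{|k|^2}\sum_jB(\zeta_j)c_je^{is_j\theta-ik\cdot\zeta_j}+O(|k|^{-3}),\qquad |c_j|=1. \tag{13}$$

Along all but finitely many rays, a sum $\sum_ja_j(\theta)e^{-ik\cdot\zeta_j}$ has mean square $\sum_j|a_j(\theta)|^2$. We may therefore compare leading terms of this form one by one.

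We use the coordinates

$$p=-i\bar k/2,\qquad q=-ik/2,\qquad L=\ln|k|^2=\ln(-4pq).$$

Then $e^{-ik\cdot y}=e^{py+q\bar y}$. Analytic continuation treats $p$ and $q$ as independent variables.

**Lemma 2.** (i) The transform has the form

$$H=\alpha(p)\beta(q)L+E(p,q). \tag{14}$$

Here $E$ is meromorphic on $\mathbb C^2$, with poles only on $pq=0$. The functions $\alpha$ and $\beta$ are entire and not identically zero, and each vanishes at some nonzero point. The representation may be differentiated once in the vortex positions.

(ii) For some $C_\zeta\ne0$,

$$\tau[H]:=\det\left(\partial_p^i\partial_q^lH\right)_{0\le i,l<n}=C_\zeta|k|^{-2n}e^{iS\theta}. \tag{15}$$

In particular, $H$ does not vanish identically on any line $p=p_0\ne0$ or $q=q_0\ne0$.

*Proof.* (i) Since $n$ is even, $G=Q^{1/2}$ is single valued for $|y|>\Lambda$. There $\Phi_\zeta=G\,\overline{G^{-1}}$. For $|y|>\Lambda+1$,

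$$G(y)=\text{polynomial}+\frac1{2\pi i}\oint_{|\omega|=\Lambda+1}\frac{G(\omega)}{y-\omega}\,d\omega.$$

Represent $G^{-1}$ in the same way on $|\omega'|=\Lambda+2$. Insert both expressions into $G\,\overline{G^{-1}}$ and use the result on the whole plane. It differs from $\Phi_\zeta$ by an integrable function of compact support, whose transform is entire.

The transform of $1/(y-\omega)$ is $-\pi e^{p\omega+q\bar\omega}/q$. Hence all terms with a polynomial factor have transforms of the kind allowed in $E$, away from $k=0$.

Write the transform of the remaining kernel $1/[(y-\omega)(\bar y-\bar\omega')]$ as $e^{p\omega+q\bar\omega'}X$. Multiplying the kernel by either denominator gives

$$\partial_pX=-\frac{\pi e^{p(\omega'-\omega)}}p,\qquad \partial_qX=-\frac{\pi e^{q(\bar\omega-\bar\omega')}}q.$$

Thus $X+\pi L$ is entire. Integration over the two circles proves (14), with

$$\alpha(p)=-\frac1{2i}\oint G(\omega)e^{p\omega}d\omega,\qquad \overline{\beta(\bar q)}=\frac1{2\pi i}\oint G(\omega)^{-1}e^{q\omega}d\omega.$$

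The circles can be kept fixed as $\zeta$ varies, and the compactly supported difference is differentiable in $L^1$. This justifies differentiation.

The function $\alpha$ has exponential type. Up to a common factor, its derivatives at zero are the coefficients of the negative powers in the Laurent series of $G$. If $\alpha$ were identically zero or had no nonzero root, Hadamard's factorization theorem would give $\alpha=Cp^me^{\gamma p}$, with $C=0$ allowed. Summing the Laurent series would then make $G$ rational. This is impossible, because the zeros and poles of $G^2=Q$ are simple. The same argument applies to $\beta$.

(ii) Let $W=\prod_j(y-\zeta_j)$ and $W_1=WQ'/Q=Sy^{n-1}+\cdots$. Transforming $2W\partial_y\Phi_\zeta=W_1\Phi_\zeta$ gives

$$2W(\partial_p)(pH)+W_1(\partial_p)H=0.$$

Since $\sum_j\zeta_j=0$, the two highest terms are $2p\,\partial_p^nH+(2n+S)\partial_p^{n-1}H$. Every $\partial_q^lH$ solves this equation, and $\tau$ is the Wronskian of the first $n$ of them. Abel's identity and its counterpart in $q$ give

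$$p\,\partial_p\tau=-(n+S/2)\tau,\qquad q\,\partial_q\tau=-(n-S/2)\tau.$$

These equations prove the form (15).

The matrix entries are the transforms of $y^i\bar y^l\Phi_\zeta$. By (13) and the Vandermonde determinant formula,

$$|k|^{2n}|\tau|\longrightarrow(2\pi)^n\prod_{i<j}|\zeta_i-\zeta_j|^2>0.$$

Hence $C_\zeta\ne0$, and the continuation of $\tau$ has no zeros for $pq\ne0$. If $H$ vanished on one of the stated lines, a row or column of the matrix would vanish there. ∎

*Proof of Theorem 2.* Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C^2$. A polynomial identity in $L$ with coefficients in $\mathcal M$, valid on the annulus, continues analytically. A circuit around $p=0$ adds $2\pi i$ to $L$ and leaves the coefficients unchanged. The identity therefore holds coefficient by coefficient, and we may work in the polynomial ring $\mathcal M[L]$. Complex conjugation on the physical plane preserves this ring.

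(a) We have $H\bar H=\tilde H\overline{\tilde H}$, and all four factors have degree one in $L$. By unique factorization, after replacing $\zeta$ by its twin if necessary,

$$\tilde H=\mu H,\qquad \mu=\frac{\tilde\alpha(p)\tilde\beta(q)}{\alpha(p)\beta(q)}.$$

Taking mean squares in (13) shows that both shapes have the same $n$. Since $\mu$ is a function of $p$ times a function of $q$, Leibniz's rule acts on the matrix in (15) by triangular matrices. This gives

$$\tau[\mu H]=\mu^n\tau[H]. \tag{16}$$

By (15), $\mu$ is a constant times $e^{i\nu\theta}$ in any sector, where $\nu=(\tilde S-S)/n$. Comparison in (13) shows that the positions agree and that $\tilde s_j=s_j+\nu$ for all $j$.

Suppose $\nu\ne0$. After exchanging the shapes if necessary, all $s_j=1$ and all $\tilde s_j=-1$. Then $q\tilde H=\gamma pH$ for a constant $\gamma$. Consequently $\overline{\partial_y\Phi_\zeta}-\gamma\,\partial_y\Phi_\zeta$ is a polynomial. It decays at infinity, so it is zero.

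Now $\partial_y\Phi_\zeta=Q'/(2|Q|)$, so $\overline{Q'}=\gamma Q'$. The polynomial $Q'$ must be constant, contradicting $n\ge2$. Thus $\nu=0$.

(b) Let $(\dot\zeta,\dot\eta,\dot\lambda)$ lie in the kernel. The variation of the amplitude in (11) is

$$\dot H=\delta_\zeta H+\tfrac i2\left(\bar{\dot\eta}\,\partial_p+\dot\eta\,\partial_q+\dot\lambda\,\partial_p\partial_q\right)H,$$

and $\bar H\dot H+H\overline{\dot H}=0$. The argument in (a) shows that $H$ divides $\bar H$ only if $\zeta=\zeta^*$. Hence $\dot H=\mu H$ with $\mu\in\mathcal M$. The coefficient of $L$ gives

$$\mu=\frac{\delta_\zeta\alpha}{\alpha}+\frac{\delta_\zeta\beta}{\beta}+\frac i2\left(\bar{\dot\eta}\frac{\alpha'}{\alpha}+\dot\eta\frac{\beta'}{\beta}+\dot\lambda\frac{\alpha'\beta'}{\alpha\beta}\right). \tag{17}$$

A pole along $p=p_0\ne0$ or $q=q_0\ne0$ would force $H=\dot H/\mu$ to vanish on that line. Lemma 2 excludes this, so $\mu$ is holomorphic for $pq\ne0$. However,

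$$\partial_p\partial_q\mu=\tfrac i2\dot\lambda\,(\alpha'/\alpha)'\,(\beta'/\beta)',$$

and $\alpha$ and $\beta$ have nonzero roots. Therefore $\dot\lambda=0$.

Now $\mu$ is a function of $p$ plus a function of $q$. Linearizing (16) gives $n\mu=\dot\tau/\tau$. By (15), with $k$ replaced by $k-\eta$, this ratio is bounded at large physical $k$. Thus $\dot H=O(|k|^{-2})$. Since $\nabla H=O(|k|^{-2})$ by (13), also $\delta_\zeta H=O(|k|^{-2})$.

Choose disjoint cutoffs $\chi_j$ equal to one near $\zeta_j$. Then

$$\delta_\zeta\Phi_\zeta=-\sum_j\dot\zeta_j\cdot\nabla(\chi_j\Phi_\zeta)+B\Phi_\zeta$$

for a symbol $B$. Equation (13) gives

$$\delta_\zeta H=-\frac{2\pi}{|k|^2}\sum_j(k\cdot\dot\zeta_j)c_je^{is_j\theta-ik\cdot\zeta_j}+O(|k|^{-2}).$$

The term of order $|k|^{-1}$ must vanish, so $\dot\zeta=0$. Finally, (17) has a pole at a nonzero root of $\alpha$ unless $\dot\eta=0$. ∎

### 3.3. Positions and absolute signs

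The finite flight time supplies a curvature $\lambda>0$. By (12) and Theorem 2(b), this curvature separates a cluster from its twin.

**Theorem 3.** Fix $N$, $\Lambda$, a tolerance $0<\varepsilon<1/2$ and a quiescent envelope. There are functions $\varphi_l$ and a constant $K$ such that, for $Kd\le t\le1$, every cluster satisfies

$$\Pr\left(\min\{{\rm dist}(\hat\zeta,\zeta),{\rm dist}(\hat\zeta,\zeta^*)\}>\varepsilon\right)\le C\exp\left(-\frac{cd^6}{\sigma^2t^2}\right), \tag{18}$$

$$\Pr\left({\rm dist}(\hat\zeta,\zeta)>\varepsilon\right)\le C\exp\left(-\frac{cd^{10}}{\sigma^2t^4}\right). \tag{19}$$

*Proof.* Put $\eta=dz_*/t$ and $\lambda=d^2/t$. Both have modulus at most $1/K$. We first show that, uniformly for $1/2\le|k|\le3$,

$$\left(\frac{2\pi t}{d^2}\right)^2I(tk/d)=F(\zeta,\eta,\lambda)(k)+O(\lambda^2). \tag{20}$$

By (2), the left side is the squared modulus of

$$\int f(z_*+dy)\,\Phi_\zeta(y)\,e^{i\lambda|y|^2/2-i(k-\eta)\cdot y}\,\mathrm d^2y.$$

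Split the integral with $\chi(\sqrt\lambda\,y)$. On the outer part, $\lambda|y|\le2/K$, so the phase gradient has modulus at least $1/4$ for large $K$. Each integration by parts gains a factor $C/|y|$. This part is smaller than any power of $\lambda$.

The inner part equals

$$(2\pi)^{-2}\int\hat B(x)H_\zeta(k-\eta-\sqrt\lambda\,x)\,\mathrm d^2x,\qquad B(y)=f(z_*+\sqrt t\,y)\chi(y)e^{i|y|^2/2},$$

understood as a distributional pairing. The functions $\hat B$ decrease rapidly, uniformly and with all derivatives. The singularity of $H_\zeta$ at zero thus contributes less than any power of $\lambda$. Taylor's formula and $B=1+i|y|^2/2+O(|y|^4)$ give (20).

The mean of $T_l$ is the integral of (20) against a camera-smoothed version of $\varphi_l$. This weight is the same for all clusters and differs from $\varphi_l$ by $O(bd/t)=O(1/K)$.

To choose the features, take a smooth, compactly supported orthonormal basis of $L^2(1<|k|<2)$. Let $\Pi$ record the first $J$ coefficients. The set

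$$Z=\{\zeta:{\rm dist}(\zeta,\zeta^*)\ge\varepsilon/2\}$$

is compact. By Theorem 2(b) and a finite covering, some $J$ makes the differential of $\Pi F$ injective throughout $Z\times\{(0,0)\}$. There is therefore $0<\delta<\varepsilon/2$ such that

$$|\Pi F(v)-\Pi F(v')|\ge c|v-v'| \tag{21}$$

whenever the parameter triples $v,v'$ lie within $2\delta$ of a common point of that set.

Consider first the pairs of shapes for which $\tilde\zeta$ is at distance at least $\delta$ from both $\zeta$ and $\zeta^*$. They form a compact set. By Theorem 2(a), increasing $J$ makes $\Pi F(\cdot,0,0)$ separate all these pairs by a fixed amount, and it preserves (21). For large $K$, their mean features differ by at least $c$, whatever the centers.

The remaining pairs with ${\rm dist}(\tilde\zeta,\zeta)>\varepsilon$ have ${\rm dist}(\tilde\zeta,\zeta^*)<\delta$, so $\zeta\in Z$. By (12), their halos correspond to

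$$v=(\zeta,\eta,\lambda),\qquad v'=(\tilde\zeta^*,\tilde\eta,-\lambda).$$

For large $K$, (21) applies with $D=|v-v'|\ge2\lambda$. Since $F$ is Lipschitz in its parameters, the mean features differ by at least

$$cD-CD/K-C\lambda^2\ge c\lambda.$$

The library can prefer another cluster only if the feature noise is at least half the distance between the two means. The squared coefficients of each $T_l$ sum to at most $Ct^2/d^6$. The sub-Gaussian tail bound, with distances $c$ and $c\lambda$, proves (18) and (19). ∎

### 3.4. Limits for every detector

**Theorem 4.** Let the envelope be quiescent and the noise Gaussian with standard deviation $\sigma$. In each case below there are two fixed neutral shapes, placed at $z_*=0$, for which any detector misidentifies one of the two with at least the stated probability, for all small $d$.

(a) For two shapes with 8 and 10 vortices, and any $0<t\le1$:
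$$\frac12-\frac{Cd^3}{\sigma(t+d)}.$$

(b) For a shape with 12 vortices and its distinct twin, and any $0<t\le1$:
$$\frac12-\frac{Cd^5}{\sigma(t+d)^2}.$$

(c) Fix $t$, a bounded field of view and an integer $\ell\ge1$. For two shapes with different vortex numbers, chosen according to $\ell$:
$$\frac12-\frac{Cd^{2\ell+2}}{\sigma}.$$

*Proof.* If two noiseless pixel vectors are a Euclidean distance $D$ apart, their Gaussian laws have total variation distance at most $D/(2\sigma)$. One error probability is then at least $1/2-D/(4\sigma)$. It suffices to bound $D$.

Let $R_n(y)$ be the phase factor of $(y^n-1)/(y^n+1)$. It describes a ring of $2n$ alternating vortices, and

$$|R_n(y)-{\rm sgn}(|y|-1)|\le C\min(|y|,|y|^{-1})^n,\qquad R_n(e^{i\pi/n}y)=\overline{R_n(y)}. \tag{22}$$

Let $1+\phi$ be a product of concentric rings with the same $n$. By the symmetry in (22), the convergent moments $\int\phi\,y^i\bar y^j$ vanish for $0<|i-j|<n$ and are real for $i=j$. A common dilation will make all separations at least one in each construction.

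For (a) and (b), Sobolev's inequality on each pixel gives

$$D^2\le C\int\langle k\rangle^4|\hat P(k)|^2\,|\hat I(k)-\hat{\tilde I}(k)|^2dk, \tag{23}$$

where $\hat P$ decreases rapidly. Free propagation gives Guigay's formula [19],

$$\hat I(k)=\int\psi_0(y-tk/2)\,\overline{\psi_0(y+tk/2)}\,e^{-ik\cdot y}\,\mathrm d^2y.$$

Insert $\psi_0=f+f\phi(\cdot/d)$. The term without $\phi$ cancels between the two states. Suppose the moments of $\phi-\tilde\phi$ vanish below degree $m$, and its absolute moment of degree $m$ is finite. Taylor's formula then bounds the difference of the linear terms by

$$Cd^{2+m}\langle k\rangle^m, \tag{24}$$

uniformly in $t$. With $y_\pm=y\pm tk/(2d)$, the quadratic term is

$$d^2\int f(dy_-)\overline{f(dy_+)}\,\phi(y_-)\overline{\phi(y_+)}\,e^{-idk\cdot y}\,\mathrm d^2y. \tag{25}$$

(a) The integrals of $R_4-1$ and $R_5-1$ are real and strictly negative. Dilate one ring to make them equal. Then (24) holds with $m=1$.

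Each quadratic term is at most $Cd^2\langle tk/d\rangle^{-4}$, so its weighted norm in (23) is at most $Cd^2\min(1,d/t)$. Hence $D\le Cd^3/(t+d)$.

(b) Take $R_6$ and its twin $\overline{R_6}$. Their moments agree below degree three, so (24) holds with $m=3$.

In (25), replace both envelope factors and the exponential by one. The results for the two shapes coincide, because $\tilde\phi(y)=\overline{\phi(-y)}$. Since $|f(dy)-1|\le Cd^3|y|^3$ and $|\phi|\le C\langle y\rangle^{-6}$, the replacements cost at most

$$Cd^5+Cd^3|k|\langle tk/d\rangle^{-5}.$$

Equation (23) gives $D\le Cd^5+Cd^3\min(1,d/t)^2\le Cd^5/(t+d)^2$.

(c) For radii $0<a_1<\dots<a_\ell$, define the real moments

$$m^{(n)}_j(a)=\int\left[\prod_{i=1}^\ell R_n(y/a_i)-1\right]|y|^{2j}\,\mathrm d^2y,\qquad 0\le j<\ell.$$

By (22), they converge locally uniformly in $a$, as $n\to\infty$, to

$$m_j^{(\infty)}(a)=-\frac{2\pi}{j+1}\sum_i(-1)^{\ell-i}a_i^{2j+2}.$$

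The Jacobian of this limit is a nonzero multiple of the Vandermonde determinant in the $a_i^2$. Choose a closed ball about some $a^0$ on which the limit is injective. The Brouwer degree is stable under uniform approximation. Thus, for a fixed large $n>2\ell+2$, the image of the ball under $m^{(n)}$ contains a neighborhood of $m^{(n)}(a^0)$.

Add one more ring to the configuration $a^0$. As its radius shrinks, the moments tend to $m^{(n)}(a^0)$ by dominated convergence. For a small positive radius, they therefore equal $m^{(n)}(a)$ for some $a$ in the ball.

We obtain shapes with $2n\ell$ and $2n(\ell+1)$ vortices whose moments agree below degree $2\ell$. Taylor expansion in (2) shows that their densities differ by $O(d^{2\ell+2})$ on bounded sets. The field of view has finitely many pixels, so $D\le Cd^{2\ell+2}$. ∎

For $N\ge12$ and $\Lambda$ large enough to contain the rings in (a) and (b), Theorems 1, 3 and 4 establish every entry of the table in Section 1. At fixed $t$, the thresholds are $d^3\asymp\sigma$ and $d^5\asymp\sigma$. Choosing $t$ proportional to $d$ gives $d^2\asymp\sigma$ and $d^3\asymp\sigma$. Since $t+d\ge d$, no flight time in the model does better.

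Part (c) shows that this gain cannot be obtained by improving the network in a protocol with fixed flight time and fixed crop. For every $\ell$, sufficiently large clusters then require $d\ge c\,\sigma^{1/(2\ell+2)}$.

The rings also expose a limitation of labels assigned after the flight. They satisfy $|U_t\psi_0-U_tf|\le Cd^2/t$. At fixed $t$ and small $d$, no zero survives in the region where the vortex-free density exceeds a fixed cutoff. Such labels report no vortices there, whereas Theorem 1 returns the in-trap number.

### 3.5. Range of validity

Theorem 1 tolerates finite cores. Multiplying (1) by core profiles of width $\xi$, with values in $[0,1]$ and square-integrable deficits, changes the wave function by at most $CN\xi$ in $L^2$. This is allowed when $\xi\le cd/N^{2+3/M}$. Strong interactions during the flight, a thermal background, and long tails of the optical response are outside the model.

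Theorem 3 concerns a single cluster and gives positions relative to its center. Its constants come from compactness, and we do not bound the cost of the library search.

We report no experiment or simulation, and we do not claim a lower error on the images of [4]. That condensate is not flat-topped. Its healing length of $0.26\ \mu$m also cuts off the halo near $110\ \mu$m, inside the long radius of the cloud. The filter needs a halo that extends beyond the cloud, which favors compact box traps.

## 4. Summary and Outlook

We have determined the order of the resolution limit for vortex detection from one ballistic ToF image of a flat-topped condensate. A linear filter counts the in-trap vortices exactly, with high probability, down to separations of order $\sigma^{1/2}$. A synthetic library recovers the arrangement and absolute signs of an even cluster down to order $\sigma^{1/3}$. Both methods work below the pixel size, need no manual labels, and tolerate spatially varying noise. Their exponents are optimal and independent of the vortex number.

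Two extensions remain open. For odd clusters, counting is covered, but the logarithm in (14) is replaced by a square root and our factorization argument does not apply. It also remains to determine how strong interactions early in the expansion change the halo. For learned detectors, the results suggest using in-trap labels, keeping the pixels outside the cloud, and tuning the flight time to the smallest separation of interest.
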